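\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title[Self-similar solutions of the steady MHD equations]{Liouville type theorems for axisymmetric self-similar solutions of the steady MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study axisymmetric solutions of the steady three dimensional MHD equations which are homogeneous of degree $-1$ and smooth away from the origin. We show that if the magnetic field is purely toroidal or purely poloidal, then it vanishes and the velocity is a Landau solution. The size of the solution, the viscosity and the magnetic diffusivity are arbitrary. In a circular cone with a no-slip wall, such solutions are zero. Moreover, when there is no magnetic diffusion we find all axisymmetric self-similar solutions, with no assumption on their components.
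\end{abstract}

\maketitle

\section{Introduction}

Consider the steady incompressible magnetohydrodynamics (MHD) equations
\begin{equation}\label{eq:MHD}
\left\{
\begin{array}{l}
-\nu\Delta u+u\cdot\nabla u+\nabla p=B\cdot\nabla B,\\[2pt]
-\eta\Delta B+u\cdot\nabla B-B\cdot\nabla u=0,\\[2pt]
\operatorname{div}u=0,\qquad \operatorname{div}B=0,
\end{array}
\right.
\end{equation}
in $\R^3\setminus\{0\}$. Here $u$, $B$ and $p$ are the velocity, the magnetic field and the total pressure of a conducting fluid, $\nu>0$ is the viscosity, and $\eta\ge0$ is the magnetic diffusivity. A smooth solution is called \emph{self-similar} if
\[
u(x)=\mu u(\mu x),\qquad B(x)=\mu B(\mu x)\qquad\text{for all }\mu>0 .
\]

We are concerned with the classification of these solutions. For the Navier-Stokes equations, that is for $B=0$, the answer is complete. Landau \cite{La} found an explicit family of axisymmetric jets. Tian-Xin \cite{TX} and Cannone-Karch \cite{CK} proved that there are no other axisymmetric self-similar solutions, and \v{S}ver\'ak \cite{Sv} removed the symmetry assumption. Landau solutions give the leading term of small steady flows at infinity (Korolev-\v{S}ver\'ak \cite{KS}) and at a point singularity (Miura-Tsai \cite{MT}). See Li-Li-Yan \cite{LLY} for solutions with singular rays, and Kang-Miura-Tsai \cite{KMT} for the half space.

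For the MHD equations much less is known. A Landau solution together with $B=0$ solves \eqref{eq:MHD}, and the question is whether a self-similar jet can carry a magnetic field. This has been studied for axisymmetric solutions with a toroidal field $B=B_\theta e_\theta$. Zhang-Wang-Wang \cite{ZWW} proved that $B=0$ and $u$ is a Landau solution, provided that $|u|$ is sufficiently small on the unit sphere. Zhang \cite{Z2} replaced the smallness by an explicit upper bound for the component $u_r$, and treated the half space under the same bound. For $\eta=0$, Zhang \cite{Z1} obtained the classification for toroidal fields without a size condition. See also De Nitti-Wang-Zhang \cite{DWZ}, where these results are reviewed and the stability of Landau solutions under the MHD flow is studied. Since Landau solutions can be arbitrarily large, one expects a classification without any size condition when $\eta>0$ as well. Our goal is to prove this, and to treat poloidal fields too.

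Let us fix the notation. We use cylindrical coordinates $(r,\theta,z)$ and write
\[
\rho=|x|,\qquad e_\rho=\frac{x}{|x|},\qquad t=\frac{x_3}{|x|},\qquad s=1-t^2 .
\]
A vector field is axisymmetric if its cylindrical components do not depend on $\theta$. Such a field $B$ is \emph{toroidal} if $B_r=B_z=0$, and \emph{poloidal} if $B_\theta=0$. For $-1<\varepsilon<1$ let
\begin{equation}\label{eq:U}
U_\varepsilon(x)=\frac1{|x|}\left(\frac{e_3}{1-\varepsilon t}+\frac{t-\varepsilon}{(1-\varepsilon t)^2}\,e_\rho\right).
\end{equation}
The Landau solutions with axis $e_3$ are the fields $2\nu\varepsilon U_\varepsilon$; we count $u=0$ among them.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\nu,\eta>0$, and let $(u,B,p)$ be a smooth axisymmetric self-similar solution of \eqref{eq:MHD} in $\R^3\setminus\{0\}$. Assume that
\begin{equation}\label{eq:hyp}
B\text{ is toroidal},\qquad\text{or}\qquad B\text{ is poloidal},\qquad\text{or}\qquad u_\theta\equiv0 .
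\end{equation}
Then $B\equiv0$ and $u$ is a Landau solution.
\end{theorem}

\begin{remark}
The first alternative in \eqref{eq:hyp} is the class considered in \cite{ZWW,Z2}, so Theorem \ref{thm:main} removes the size conditions of those papers and completes the classification in that class. We do not treat solutions without axial symmetry. For $\eta>0$ we also leave open the case in which $u_\theta$, $B_\theta$ and $(B_r,B_z)$ are all nonzero.
\end{remark}

\begin{remark}
In contrast with Cowling's theorem \cite{Co}, Theorem \ref{thm:main} is not a consequence of the induction equation alone. Conical flows driven from a boundary can sustain a self-similar magnetic field (Goldshtik-Shtern \cite{GS}). An explicit kinematic example in $\R^3\setminus\{0\}$ is given in Remark \ref{rem:example}. The new point is that the momentum equation, including the Lorentz force, imposes sign conditions on the flow which rule this out.
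\end{remark}

Next consider the circular cone $\mathcal C=\{x:\ x_3>t_0|x|\}$, where $-1<t_0<1$. For $t_0=0$ this is the half space. On $\partial\mathcal C\setminus\{0\}$, with unit normal $n$, we impose
\begin{equation}\label{eq:bc}
u=0,\qquad\text{and either}\quad B=0\quad\text{or}\quad B\cdot n=0,\ \ (\nabla\times B)\times n=0 .
\end{equation}

\begin{theorem}\label{thm:cone}
Let $\nu,\eta>0$, and let $(u,B,p)\in C^\infty(\overline{\mathcal C}\setminus\{0\})$ be an axisymmetric self-similar solution of \eqref{eq:MHD} in $\mathcal C$ which satisfies \eqref{eq:hyp} and \eqref{eq:bc}. Then $u\equiv B\equiv0$.
\end{theorem}

For the system without magnetic diffusion, the assumption \eqref{eq:hyp} is not needed.

\begin{theorem}\label{thm:ideal}
Let $\nu>0$ and $\eta=0$. The smooth axisymmetric self-similar solutions of \eqref{eq:MHD} in $\R^3\setminus\{0\}$ are exactly
\begin{equation}\label{eq:family}
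u=\alpha U_\varepsilon,\qquad B=\beta U_\varepsilon,\qquad\text{where}\quad |\varepsilon|<1,\quad \alpha^2-\beta^2=2\nu\varepsilon\alpha .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:ideal} extends the classification in \cite{Z1} from toroidal fields to all axisymmetric fields. It also shows that $\eta>0$ is necessary in Theorem \ref{thm:main}. That a constant multiple of a Navier-Stokes flow can carry a parallel magnetic field is a classical observation; the content of the theorem is that there are no other solutions.
\end{remark}

The proofs start from a reduction to ordinary differential equations. This reduction, and the integration of the vorticity equation that goes with it, are classical for conical flows; see Serrin \cite{Se}, Sozou \cite{So} and \cite{GS,LLY}. We include the computation. Throughout, a prime denotes the derivative with respect to $t$.

\section{Proof of Theorem \ref{thm:main}}

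We begin with three lemmas. They are stated so as to cover the cone as well. Let $I=[-1,1]$ in the case of $\R^3\setminus\{0\}$, and $I=[t_0,1]$ in the case of $\mathcal C$.

A smooth axisymmetric tangent field on the unit sphere has the form
\[
F(t)(e_3-te_\rho)+G(t)\,e_3\times e_\rho ,
\]
with $F$ and $G$ smooth up to $t=\pm1$. Indeed, near a pole, a smooth rotation equivariant field in the coordinates $y=(x_1,x_2)$ equals $a(|y|^2)y+b(|y|^2)y^\perp$ with smooth $a$ and $b$. For a divergence free field of degree $-1$, the component along $e_\rho$ is determined by the tangential part. Hence there are $F,G,H,K\in C^\infty(I)$ such that, with
\[
f=sF,\qquad g=sG,\qquad h=sH,\qquad k=sK,
\]
we have
\begin{equation}\label{eq:profiles}
\begin{aligned}
u&=\rho^{-1}\big(-f'e_\rho+F\,(e_3-te_\rho)+G\,e_3\times e_\rho\big),\\
B&=\rho^{-1}\big(-h'e_\rho+H\,(e_3-te_\rho)+K\,e_3\times e_\rho\big).
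\end{aligned}
\end{equation}
In particular $ru_\theta=g$ and $rB_\theta=k$. The field $U_\varepsilon$ corresponds to $F=(1-\varepsilon t)^{-1}$ and $G=0$. We set
\begin{equation}\label{eq:R}
R=\nu(sf'+2tf)-\tfrac12(f^2-h^2)=s^2\Big(\nu F'-\tfrac12(F^2-H^2)\Big),
\end{equation}
and
\[
A_-=\frac{2R-(1+t)R'}{1-t},\qquad A_+=\frac{2R+(1-t)R'}{1+t}.
\]
Because of the factor $s^2$ in \eqref{eq:R}, the functions $A_\pm$ are smooth on $I$. Clearly
\begin{equation}\label{eq:RA}
4R=(1-t)^2A_-+(1+t)^2A_+ .
\end{equation}

\begin{lemma}\label{lem:ode}
Let $\nu>0$ and $\eta\ge0$. The fields \eqref{eq:profiles} solve \eqref{eq:MHD} with some pressure if and only if
\begin{align}
\eta sh''&=fh'-f'h,\label{eq:h}\\
\nu sg''&=fg'-hk',\label{eq:g}\\
\eta k''&=fK'+2f'K-hG'-2h'G,\label{eq:k}\\
sR'''&=(g^2-k^2)'.\label{eq:f}
\end{align}
In that case
\begin{equation}\label{eq:A}
A_-'=\frac{k^2-g^2}{(1-t)^2},\qquad A_+(t)=\int_t^1\frac{k^2-g^2}{(1+\tau)^2}\,d\tau ,
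\end{equation}
and $A_-(-1)=0$ if $I=[-1,1]$.
\end{lemma}

\begin{proof}
Put $\psi=\rho f$, $\Psi=\rho h$ and $\Delta_*=\Delta-\frac2r\partial_r$. Then $ru_r=-\partial_z\psi$ and $ru_z=\partial_r\psi$, and $B$ is related to $\Psi$ in the same way. For any function $w(t)$ and any exponent $j$ we have
\begin{equation}\label{eq:rules}
\begin{gathered}
u\cdot\nabla(\rho^jw)=\rho^{j-2}(fw'-jf'w),\qquad B\cdot\nabla(\rho^jw)=\rho^{j-2}(hw'-jh'w),\\
\Delta_*(\rho^jw)=\rho^{j-2}\big(j(j-1)w+sw''\big),\qquad \partial_zw=\rho^{-1}sw' .
\end{gathered}
\end{equation}
In particular,
\[
\Omega:=\frac{(\nabla\times u)_\theta}{r}=-\frac{\Delta_*\psi}{r^2}=-\rho^{-3}f'',\qquad
J:=\frac{(\nabla\times B)_\theta}{r}=-\rho^{-3}h'' .
\]
The domain is simply connected, so \eqref{eq:MHD} is equivalent to the usual axisymmetric system
\begin{align*}
u\cdot\nabla\Psi-\eta\Delta_*\Psi&=\text{constant},\\
u\cdot\nabla g-B\cdot\nabla k&=\nu\Delta_*g,\\
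u\cdot\nabla(r^{-2}k)-B\cdot\nabla(r^{-2}g)&=\eta r^{-2}\Delta_*k,\\
u\cdot\nabla\Omega-B\cdot\nabla J&=\nu r^{-2}\Delta_*(r^2\Omega)+r^{-4}\partial_z(g^2-k^2).
\end{align*}
The constant is zero, since the left side of the first line is homogeneous of degree $-1$. By \eqref{eq:rules}, the first three lines are \eqref{eq:h}--\eqref{eq:k}. The last line, multiplied by $\rho^5$, reads
\[
-\tfrac12(f^2-h^2)'''=-\nu(sf''''-4tf''')+s^{-1}(g^2-k^2)' .
\]
As $(sf'+2tf)'''=sf''''-4tf'''$, this is \eqref{eq:f}.

Next, $sR'''=(sR''+2tR'-2R)'$, and $s,R,R',g,k$ vanish at $t=1$. Therefore
\[
sR''+2tR'-2R=g^2-k^2 .
\]
The left side equals both $-(1-t)^2A_-'$ and $(1+t)^2A_+'$. Since $R=R'=0$ at the poles, we have $A_+(1)=0$, and $A_-(-1)=0$ if $-1\in I$. This gives \eqref{eq:A}.
\end{proof}

For $I=[-1,1]$ and $g\equiv0$, it follows from \eqref{eq:RA} and \eqref{eq:A} that
\begin{equation}\label{eq:signR}
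A_\pm\ge0,\qquad R\equiv0\ \text{ if }k\equiv0,\qquad R>0\text{ in }(-1,1)\ \text{ if }k\not\equiv0 .
\end{equation}
We shall also use the reflection $x_3\mapsto-x_3$. It preserves the equations and acts on the profiles by
\begin{equation}\label{eq:reflect}
(f,g,h,k)(t)\ \longmapsto\ (-f,\ g,\,-h,\ k)(-t).
\end{equation}

\begin{remark}\label{rem:example}
Let $\eta>0$, $g=k=0$, $h=(1-t^2)(5-t^2)$ and
\[
f=12\eta\,h\int_0^t\frac{d\tau}{(5-\tau^2)^2}.
\]
Then both sides of \eqref{eq:h} equal $-12\eta s^2$. Thus the induction equation by itself has a nonzero smooth poloidal solution of degree $-1$.
\end{remark}

The second lemma is a comparison argument of Sturm type. It excludes a toroidal field when $|f|$ is concave wherever the fluid moves away from the origin.

\begin{lemma}\label{lem:tor}
Let $\eta>0$ and $-1\le t_0\le a<b\le1$. Let $F,K\in C^\infty([t_0,1])$ be such that $f=sF$ and $k=sK$ satisfy $f(t_0)=0$ and
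\begin{equation}\label{eq:tor}
\eta k''=fK'+2f'K .
\end{equation}
Assume that
\begin{itemize}
\item[(i)] $f'>0$ in $(a,b)$, and $ff''<0$ in $(t_0,a]\cup[b,1)$;
\item[(ii)] $f'(a)=0$ if $a>t_0$, and $f'(b)=0$ if $b<1$;
\item[(iii)] either $k(t_0)=0$, or $a=t_0$ and $k'(t_0)=0$.
\end{itemize}
Then $k\equiv0$.
\end{lemma}

\begin{proof}
Define $m=1$ on $[a,b]$, $m=f/f(a)$ on $[t_0,a)$ and $m=f/f(b)$ on $(b,1]$. The last two intervals may be empty. By (i) and (ii), $m$ is nonnegative, of class $C^1$ and piecewise smooth. The function
\[
M=\eta sm''+fm'-f'm
\]
equals $-f'$ in $(a,b)$ and $\eta smf''/f$ in $(t_0,a)\cup(b,1)$. Hence $M<0$ almost everywhere.

Suppose that $k\not\equiv0$, and let $(t_-,t_+)$ be a component of $\{t\in(t_0,1):k(t)\ne0\}$. We may assume that $k>0$ there. Multiplying \eqref{eq:tor} by $m$ and integrating by parts, we get
\begin{equation}\label{eq:test}
0=\Big[\eta mk'-\eta m'k-mfK\Big]_{t_-}^{t_+}+\int_{t_-}^{t_+}KM\,dt .
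\end{equation}
Note that $fK=Fk$. At $t_+$ we have $k=0$ and $k'\le0$, so the expression in brackets is nonpositive there. If $k(t_-)=0$, then $k'(t_-)\ge0$ and the expression is nonnegative at $t_-$. If $k(t_-)\neq0$, then $t_-=t_0$, and by (iii) $k'=m'=f=0$ at this point. In both cases the right side of \eqref{eq:test} is negative, which is a contradiction.
\end{proof}

The third lemma deals with poloidal fields. It says that the flux profile $|h|$ must be growing at the end of a cell in which the fluid enters along the axis.

\begin{lemma}\label{lem:pol}
Let $\nu,\eta>0$ and $-1<T\le1$. Let $F,H\in C^\infty([-1,T])$, with $f=sF$ and $h=sH$, satisfy
\begin{equation}\label{eq:pol}
2\nu F'=F^2-H^2,\qquad \eta sh''=fh'-f'h .
\end{equation}
Assume that $F>0$ in $[-1,T)$, $f(T)=0$ and $h\not\equiv0$. Then $h(T)h'(T)>0$.
\end{lemma}

\begin{proof}
The second equation in \eqref{eq:pol} is linear in $h$ and regular for $|t|<1$. So $H$ does not vanish identically on any interval. On $[-1,T)$ we introduce the smooth functions
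\[
\lambda=\frac HF,\qquad W=fh'-f'h=f^2\lambda',\qquad V=\lambda W,\qquad Z=2\nu-(1-\lambda^2)f' .
\]
From $h=\lambda f$ and $\eta sh''=W$ we obtain
\begin{equation}\label{eq:hh}
hh'=V+\lambda^2ff',\qquad (hh')'=(h')^2+\frac{FV}{\eta},\qquad f^2(\lambda^2)'=2V .
\end{equation}
The first equation in \eqref{eq:pol} means that $R=0$. Differentiating \eqref{eq:R} gives
\[
\nu sf''+2\nu f-ff'+hh'=0,
\]
which by \eqref{eq:hh} is the same as $\nu sf''=-fZ-V$. We insert this into
\[
V'=\lambda'W+\lambda(fh''-f''h),\qquad Z'=(\lambda^2)'f'-(1-\lambda^2)f'' ,
\]
and find that in $(-1,T)$
\begin{align}
V'&=\Big(\frac1\eta+\frac{\lambda^2}{\nu}\Big)FV+\frac{sH^2}{\nu}Z+(f\lambda')^2,\label{eq:V}\\
Z'&=\frac{(1-\lambda^2)F}{\nu}Z+cV,\qquad c=\frac{2f'}{f^2}+\frac{1-\lambda^2}{\nu s}.\label{eq:Z}
\end{align}
At a zero of $Z$ we have $(1-\lambda^2)f'=2\nu$. Consequently,
\begin{equation}\label{eq:c}
c>0\quad\text{at every zero of $Z$ in $(-1,T)$ at which $f'>0$ or $\lambda^2<1$.}
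\end{equation}

Since $f(-1)=f(T)=0$ and $f'(-1)=2F(-1)>0$, the function $f'$ has a first zero $t_*\in(-1,T)$. Note that $Z(t_*)=2\nu>0$.

First, we show that $V(t_*)>0$. Let $t_1$ be the largest zero of $Z$ in $(-1,t_*)$, and let $t_1=-1$ if there is none. Then $Z>0$ in $(t_1,t_*]$. If $t_1=-1$, then $V(t_1)=0$, because $f(-1)=0$. If $t_1>-1$, then $Z'(t_1)\ge0$ and $f'(t_1)>0$, so \eqref{eq:Z} and \eqref{eq:c} give $V(t_1)\ge0$. The coefficient of $V$ in \eqref{eq:V} is bounded on $[t_1,t_*]$. The other two terms are nonnegative there, and $sH^2Z$ is not identically zero. Integrating \eqref{eq:V}, we get $V(t_*)>0$. By \eqref{eq:hh}, also
\begin{equation}\label{eq:start}
h(t_*)h'(t_*)=V(t_*)>0 .
\end{equation}

Secondly, we show that $V>0$ in $[t_*,T)$. Otherwise let $t_2$ be the first zero of $V$ in $(t_*,T)$. By \eqref{eq:hh}, the functions $hh'$ and $\lambda^2$ are nondecreasing on $[t_*,t_2]$. Hence at $t_2$ we have $\lambda^2ff'=hh'>0$, so that $H(t_2)\ne0$ and $f'(t_2)>0$. Since $V'(t_2)\le0$, equation \eqref{eq:V} gives $Z(t_2)\le0$. Together with $f'(t_2)>0$, this forces $\lambda^2(t_2)<1$. Therefore $\lambda^2<1$ on all of $[t_*,t_2]$.

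Now let $t_3$ be the first zero of $Z$ in $(t_*,t_2]$. By \eqref{eq:c}, we have $cV\ge0$ in a left neighborhood of $t_3$. There $Z>0$ and
\[
Z'\ge\nu^{-1}(1-\lambda^2)FZ .
\]
By Gr\"onwall's inequality $Z(t_3)>0$, which is a contradiction.

Thus $V>0$ in $[t_*,T)$, and $hh'$ is nondecreasing on $[t_*,T]$ by \eqref{eq:hh}. The lemma follows from \eqref{eq:start}.
\end{proof}

We can now prove Theorem \ref{thm:main}.

\begin{proof}
{\bf Step I. Reduction to two cases.}

The assumption \eqref{eq:hyp} says that $h\equiv0$, or $k\equiv0$, or $g\equiv0$. In the first two cases \eqref{eq:g} becomes $\nu g''=Fg'$. Since $g$ vanishes at both ends of $I$, its derivative has a zero, and so $g\equiv0$. Thus $g\equiv0$ in all cases, and \eqref{eq:g} gives $hk'=0$.

If $h\not\equiv0$, then by \eqref{eq:h} the zeros of $h$ in the interior of $I$ are isolated. Hence $k'\equiv0$, and $k\equiv0$ because $k(1)=0$. So if $B\not\equiv0$, then either
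\[
g\equiv h\equiv0,\quad k\not\equiv0,\qquad\text{or}\qquad g\equiv k\equiv0,\quad h\not\equiv0 .
\]

{\bf Step II. Vanishing of a toroidal field.}

Suppose that $g\equiv h\equiv0$ and $k\not\equiv0$. Set
\[
q=f-(1+t)f',\qquad\text{so that}\qquad q'=-(1+t)f'' .
\]
From \eqref{eq:R} and $R'=\nu sf''+2\nu f-ff'$ we compute
\[
2R-(1+t)R'=\nu(1-t)\big((1+t)q'-2q\big)-fq .
\]
Dividing by $1-t$, we arrive at
\begin{equation}\label{eq:q}
\nu(1+t)q'=A_-+\big(2\nu+(1+t)F\big)q .
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
tf>0\quad\text{and}\quad ff''<0\qquad\text{at every point of $(-1,1)$ where $f'\le0$.}
\end{equation}
Indeed, at such a point \eqref{eq:signR} and \eqref{eq:R} give $0<R\le2\nu tf$. By the reflection \eqref{eq:reflect} we may assume that $t>0$ and $f>0$. Then $F>0$ and $q>0$. As $A_-\ge0$, equation \eqref{eq:q} gives $q'>0$, that is, $f''<0$. This proves \eqref{eq:claim}.

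In particular $f'(0)>0$. Let $(a,b)$ be the component of $\{t\in(-1,1):f'(t)>0\}$ which contains $0$. By \eqref{eq:claim}, $f''<0$ at every zero of $f'$ in $(0,1)$. Hence, if $b<1$, then $f'(b)=0$ and $f'<0$ in $(b,1)$. Similarly, if $a>-1$, then $f'(a)=0$ and $f'<0$ in $(-1,a)$. Using \eqref{eq:claim} once more, we see that $ff''<0$ in $(-1,a]\cup[b,1)$.

Equation \eqref{eq:k} is now \eqref{eq:tor}, and $f(-1)=k(-1)=0$. Lemma \ref{lem:tor} with $t_0=-1$ gives $k\equiv0$, a contradiction.

{\bf Step III. Vanishing of a poloidal field.}

Suppose that $g\equiv k\equiv0$ and $h\not\equiv0$. By \eqref{eq:signR} we have $R\equiv0$, so \eqref{eq:pol} holds in $[-1,1]$. Let $E>0$ solve $2\nu E'=-FE$. Then
\begin{equation}\label{eq:mono}
2\nu(EF)'=-EH^2 .
\end{equation}
Since $H$ does not vanish identically on any interval, $EF$ is strictly decreasing.

If $F$ has no zero in $(-1,1)$, then after a reflection we may assume that $F>0$ there. By monotonicity of $EF$, also $F(-1)>0$. Lemma \ref{lem:pol} with $T=1$ gives $h(1)h'(1)>0$. This is impossible, because $h(1)=0$.

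If $F(T)=0$ for some $T\in(-1,1)$, then $F>0$ in $[-1,T)$ and $F<0$ in $(T,1]$. Lemma \ref{lem:pol} gives $h(T)h'(T)>0$. Applied to the reflected solution \eqref{eq:reflect} on $[-1,-T]$, the same lemma gives $-h(T)h'(T)>0$. This is again a contradiction.

{\bf Step IV. The velocity.}

By Steps I--III, $g\equiv h\equiv k\equiv0$. Then $R\equiv0$, that is, $2\nu F'=F^2$ in $[-1,1]$. The smooth solutions of this equation on $[-1,1]$ are
\[
F=\frac{2\nu\varepsilon}{1-\varepsilon t},\qquad |\varepsilon|<1 .
\]
Hence $u=2\nu\varepsilon U_\varepsilon$ and $B=0$, as claimed.
\end{proof}

\section{Proof of Theorem \ref{thm:cone}}

\begin{proof}
Now $I=[t_0,1]$. The vector $e_3-te_\rho$ is normal to $\partial\mathcal C$, the vector $e_\rho$ is tangent to it, and $(\nabla\times B)\cdot e_\rho=-\rho^{-2}k'$. So \eqref{eq:bc} implies
\begin{equation}\label{eq:wall}
f=f'=g=h=0\quad\text{at }t_0,\qquad\text{and}\qquad k(t_0)=0\ \text{ or }\ k'(t_0)=0 .
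\end{equation}
In particular $F(t_0)=0$ and $R(t_0)=0$. Step I of the previous section applies without change. It shows that $g\equiv0$, and that $h\equiv0$ or $k\equiv0$. By \eqref{eq:A} and the definition of $A_+$,
\begin{equation}\label{eq:Rcone}
\Big(\frac{R}{(1-t)^2}\Big)'=\frac{1+t}{(1-t)^3}\int_t^1\frac{k^2}{(1+\tau)^2}\,d\tau .
\end{equation}

Suppose first that $k\not\equiv0$, so that $h\equiv0$. Then \eqref{eq:Rcone} gives $R>0$ in $(t_0,1)$. By \eqref{eq:R} we have $F'>0$ there, and hence $f>0$ in $(t_0,1)$.

Let $t_1\in(t_0,1)$ be a point with $f'(t_1)\le0$. Then $q(t_1)>0$, whereas $q(t_0)=0$. Since $q$ solves the linear equation \eqref{eq:q}, the function $A_-$ must be positive somewhere in $(t_0,t_1)$. It is nondecreasing by \eqref{eq:A}, so $A_-(t_1)>0$. Now \eqref{eq:q} gives $q'(t_1)>0$, that is, $f''(t_1)<0$.

As $f(t_0)=f(1)=0$, it follows that $f'$ has exactly one zero $b\in(t_0,1)$, that $f'>0$ in $(t_0,b)$, and that $ff''<0$ in $[b,1)$. By \eqref{eq:wall}, Lemma \ref{lem:tor} applies with $a=t_0$. It gives $k\equiv0$, a contradiction.

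Therefore $k\equiv0$, and $R\equiv0$ by \eqref{eq:Rcone}. Suppose that $h\not\equiv0$. Then \eqref{eq:mono} and $F(t_0)=0$ show that $F<0$ in $(t_0,1]$. Applying Lemma \ref{lem:pol} to the reflected solution on $[-1,-t_0]$, we get $h(t_0)h'(t_0)<0$. This contradicts \eqref{eq:wall}.

Hence $B\equiv0$. Finally, $2\nu F'=F^2$ and $F(t_0)=0$ give $F\equiv0$, and so $u\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{thm:ideal}}

\begin{proof}
For the fields \eqref{eq:family} we have $g=k=0$, $fh'=f'h$ and $R=0$. So they are solutions by Lemma \ref{lem:ode}. Conversely, assume that \eqref{eq:h}--\eqref{eq:f} hold in $[-1,1]$ with $\eta=0$.

{\bf Step I. The two fields are parallel.}

Let $\phi=hG-fK$. By \eqref{eq:k}, $\phi'=f'K-h'G$. Together with \eqref{eq:h} this gives
\[
(f\phi)'=G(f'h-fh')=0,\qquad (h\phi)'=K(f'h-fh')=0 .
\]
Since $f(1)=h(1)=0$, we get $f\phi\equiv h\phi\equiv0$. Hence $\phi^2=Gh\phi-Kf\phi\equiv0$. From $\phi=\phi'=0$ we obtain $hg=fk$ and $h'g=f'k$, and therefore
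\begin{equation}\label{eq:parallel}
hg=fk,\qquad hg'=fk' .
\end{equation}

{\bf Step II. Vanishing of the azimuthal components.}

Suppose that $g\not\equiv0$. On a component of $\{g\ne0\}$, the function $\lambda=k/g$ is smooth. By \eqref{eq:parallel} we have $h=\lambda f$ and
\[
hk'=\lambda fk'=\lambda hg'=\lambda^2fg' .
\]
So \eqref{eq:g} becomes $\nu g''=(1-\lambda^2)Fg'$ on this interval. By Rolle's theorem $g'$ has a zero in it, and hence $g'$ vanishes in all of it. This is impossible, since $g=0$ at its endpoints. Thus $g\equiv0$.

Now \eqref{eq:parallel} and \eqref{eq:g} give $fk=0$ and $hk'=0$. If $k\not\equiv0$, then, as $k(1)=0$, there is an open interval in which $kk'\ne0$. In that interval $f=h=0$, and so $R=0$ by \eqref{eq:R}. This contradicts \eqref{eq:signR}. Thus $k\equiv0$ and $R\equiv0$.

{\bf Step III. Integration of the remaining equations.}

We are left with
\[
2\nu F'=F^2-H^2,\qquad FH'=F'H\qquad\text{in }[-1,1].
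\]
If $F\equiv0$, then $H\equiv0$, which is \eqref{eq:family} with $\alpha=\beta=0$.

Otherwise, consider a component of $\{t\in[-1,1]:F(t)\ne0\}$. On it $H=\lambda F$ for a constant $\lambda$, and
\[
2\nu\Big(\frac1F\Big)'=\lambda^2-1 .
\]
So $1/F$ is affine, and in particular bounded, on this component. Then $F$ cannot vanish at its endpoints, and the component is all of $[-1,1]$. Consequently
\[
F=\frac{\alpha}{1-\varepsilon t},\qquad H=\frac{\beta}{1-\varepsilon t},\qquad |\varepsilon|<1 .
\]
The equation $2\nu F'=F^2-H^2$ now reads $2\nu\varepsilon\alpha=\alpha^2-\beta^2$. This is \eqref{eq:family}.
\end{proof}

\end{document}
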